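\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\var}{\mathsf{var}}
\newcommand{\at}{\mathsf{at}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\NP}{\mathrm{NP}}

\title[Bag containment of hierarchical queries]{Bag containment is NP-complete for hierarchical conjunctive queries (whatever the containing query)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Containment of conjunctive queries under bag semantics is undecidable in general. We show that it is decidable, and $\NP$-complete, when the contained query is hierarchical. The containing query is arbitrary and may be a union. This settles the complexity of the projection-free and join-on-free cases, for which the best upper bounds were $\Pi_2^p$ and coNEXPTIME. The result comes from an exact criterion: containment holds if and only if some probability distribution on homomorphisms produces, on average, at least one ``copy'' of every variable of the contained query. We also show that the powers of any non-hierarchical query without self-joins suffice to express Sidorenko's inequality.
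\end{abstract}

\maketitle

\section{Introduction}

To compare two programs on all their inputs by inspecting only their syntax is seldom possible. Database theory offers a classical exception, the theorem of Chandra and Merlin (\cite{CM}): every answer to a conjunctive query $Q$ is an answer to a conjunctive query $P$, on every database, if and only if there is a homomorphism from $P$ to $Q$. One then says that $Q$ (the \emph{containee}) is contained in $P$ (the \emph{containing query}). Deciding this relation is $\NP$-complete.

This theorem treats answers as sets, whereas database systems keep duplicates. Chaudhuri and Vardi (\cite{CV}) therefore asked about \emph{bag containment}, where every answer must occur at least as many times for $P$ as for $Q$. The problem has two versions, according to whether the stored relations are sets (\emph{bag-set} semantics) or bags (\emph{bag-bag} semantics). It was proven undecidable for unions of conjunctive queries (\cite{IR}), then for conjunctive queries with inequalities (\cite{JKV}), and very recently for conjunctive queries themselves, even when both are acyclic and Boolean (\cite{Undec}). A counterpart of the Chandra--Merlin theorem can thus only exist for restricted classes.

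Two kinds of restriction have been studied. The first one bears on the containing query. Kopparty and Rossman (\cite{KR}) use entropy to treat graphs when $P$ is chordal and $Q$ is series-parallel, and Abo Khamis, Kolaitis, Ngo and Suciu (\cite{AKNS}) obtain decidability when $P$ is chordal and has a simple junction tree. The second one bears on the containee. After the case of two projection-free queries (\cite{ADG}), Konstantinidis and Mogavero proved decidability for an \emph{arbitrary} $P$, first when $Q$ is projection-free, i.e.\ has no existential variable (\cite{KM19}), and then when $Q$ is join-on-free, i.e.\ has no join on an existential variable (\cite{KM25}). The most general result of this kind is due to Konstantinidis, Li and Mogavero (\cite{KLM}), who reach a larger class, called join-uniform, by analysing how the atoms of $Q$ unify. For these three classes the known upper bounds are respectively $\Pi_2^p$, coNEXPTIME and 2coNEXPTIME, and the known lower bound is $\NP$. In \cite[Section~7]{KLM} they ask for tighter bounds and for the frontier of decidability.

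Our result is that bag containment is $\NP$-complete, under both semantics, when the containee is \emph{hierarchical} (Corollary~\ref{cor:np}). This means that, for any two existential variables, the sets of atoms in which they occur are nested or disjoint; the class is familiar from probabilistic databases (\cite{DS}). It allows joins on existential variables nested to any depth, as in
\[
\mathit{Dept}(d)\wedge\mathit{Proj}(d,p)\wedge\mathit{Emp}(d,e)\wedge\mathit{Skill}(d,e,s),
\]
and we also allow self-joins, constants and free variables. Projection-free and join-on-free queries are hierarchical, so the first two of the three gaps above are closed.\footnote{The bound also applies to every join-uniform query which is hierarchical. We make no claim about an inclusion between these two classes.} When moreover $P$ is acyclic, the problem is solvable in polynomial time (Corollary~\ref{cor:acyclic}). As for the frontier, we prove that an algorithm for the powers of a single non-hierarchical containee without self-joins would recognize the bipartite graphs satisfying Sidorenko's inequality (Proposition~\ref{prop:sidorenko}).

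In Section~\ref{sect:syntax} we arrange the existential variables of a hierarchical query $Q$ in a forest, whose subtrees we call \emph{boxes}. With a homomorphism $h$ from any query to $Q$ we associate the number $c_h(v)$ of connected components of the preimage of the box of $v$ (Definition~\ref{def:copies}). In Section~\ref{sect:instances} we build databases by taking $k_v$ copies of the box of each variable $v$, and we compute the value of every query on them. We then state the criterion (Theorem~\ref{thm:main}): $Q$ is contained in $P$ if and only if some convex combination of the vectors $c_h$ has all its coordinates at least $1$. Its proof is reduced to Proposition~\ref{prop:key}, to which Section~\ref{sect:proof} is devoted. The routine translations concerning multiplicities and free variables are in an appendix.

Several of our tools are known. Components of preimages, linear programming and the gluing of conditional distributions all appear in~\cite{KR}; see also~\cite{AKNS}. The comparison of a monomial with a polynomial through their exponents is used for bag containment in~\cite{KM19}. Naming the copies of nested boxes by sequences of indices, so that objects linked by shared names lie in the same copy, is a device used for proof-nets in~\cite{dCT}. Our contribution lies in the two following points:
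\begin{itemize}
\item in \cite{KR,AKNS} distributions are glued along a tree decomposition of $P$, which is why $P$ has to be chordal. We show that every homomorphism to a hierarchical query supplies its own forest, along which one can glue whatever the shape of $P$ (Facts~\ref{fact:atom} and~\ref{fact:onto});
\item the resulting lower bound has exactly the exponents $c_h(v)$ that occur in the counterexamples. Hence we never need to know how the atoms of $Q$ unify, and $n+1$ homomorphisms certify containment when $Q$ has $n$ existential variables.
\end{itemize}

\bigskip

\textbf{Conventions.} We set $[k]=\{1,\dots,k\}$. Logarithms are in base $2$, and random variables take finitely many values. We use three standard results (see~\cite{Sch}). The first is the minimax theorem: for a real matrix $M$ one has $\max_\lambda\min_\omega\lambda^TM\omega=\min_\omega\max_\lambda\lambda^TM\omega$, where $\lambda$ and $\omega$ range over probability vectors. The second is Carath\'eory's theorem: a point of the convex hull of $S\subseteq\mathbb R^n$ is a convex combination of at most $n+1$ points of $S$. The third is that rational linear programs are solvable in polynomial time.

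\section{Syntax}\label{sect:syntax}

\subsection{Queries and homomorphisms}

Constants and free variables play the same role in our proofs, since both receive a value before one starts counting. We call them \emph{parameters}, and we reserve the word \emph{variable} for existential variables. Appendix~\ref{app:free} explains why nothing is lost.

\begin{defin}
A \emph{term} is a variable or a parameter. An \emph{atom} is an expression $R(t_1,\dots,t_r)$, where $R$ is a relation symbol of arity $r$ and the $t_i$ are terms. A \emph{query} is a finite non-empty list of atoms, read as their conjunction.

We write $\var(P)$ and $\var(\alpha)$ for the sets of variables occurring in a query $P$ and in an atom $\alpha$. Two distinct variables of $P$ are \emph{adjacent} when they occur in a common atom. The \emph{components} of a set $Y\subseteq\var(P)$ are the connected components of the graph induced on $Y$ by adjacency.
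\end{defin}

\begin{defin}
A \emph{homomorphism} $h:P\to Q$ is a map from $\var(P)$ to the terms which, extended by the identity on parameters, sends every atom of $P$ to an atom of $Q$. We write $\Hom(P,Q)$ for the finite set of these maps.
\end{defin}

\subsection{Hierarchical queries and their boxes}

\begin{defin}
For $v\in\var(Q)$, let $\at(v)$ be the set of (positions of) atoms of $Q$ in which $v$ occurs. The query $Q$ is \emph{hierarchical} when, for all $u,v\in\var(Q)$, the sets $\at(u)$ and $\at(v)$ are disjoint or one of them includes the other.
\end{defin}

\begin{remark}\label{rem:classes}
No condition is imposed on parameters. A projection-free query has no variable, so it is hierarchical. In a join-on-free query each variable occurs in one atom only (which may be repeated in the list). The sets $\at(v)$ are then equal or disjoint, so such a query is hierarchical too.
\end{remark}

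Until the end of Subsection~\ref{subsect:main}, and again in Section~\ref{sect:proof}, the letter $Q$ denotes a hierarchical query. We fix an enumeration $v_1,\dots,v_n$ of $\var(Q)$ such that $|\at(v_1)|\geq\dots\geq|\at(v_n)|$.

\begin{defin}
We write $v_i\preceq v_j$ when $i\leq j$ and $\at(v_i)\supseteq\at(v_j)$. This is a partial order, whose strict part is written $\prec$. The \emph{branch} and the \emph{box} of $v\in\var(Q)$ are respectively
\[
A(v)=\{u\in\var(Q)\mid u\preceq v\}\quad\text{and}\quad B(v)=\{w\in\var(Q)\mid v\preceq w\}.
\]
\end{defin}

The next fact says that $\preceq$ is a forest and that the variables of an atom form a branch.

\begin{fact}\label{fact:forest}
Every $A(v)$ is a chain. For every atom $\beta$ of $Q$, either $\var(\beta)=\emptyset$ or $\var(\beta)=A(v)$ for some $v$.
\end{fact}

\begin{proof}
Suppose that $v_i$ and $v_j$ occur in a common atom, with $i\leq j$. Then $\at(v_i)$ and $\at(v_j)$ are nested and the first set is at least as large as the second, so $v_i\preceq v_j$. Hence $\var(\beta)$ is a chain for every atom $\beta$.

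By definition of $\preceq$, an atom containing $v$ contains all of $A(v)$, so $A(v)$ is a chain. Finally, if $v$ is the greatest element of $\var(\beta)$, then $\var(\beta)\subseteq A(v)\subseteq\var(\beta)$.
\end{proof}

\subsection{Copies of a box}

Let $P$ be any query and let $h:P\to Q$ be a homomorphism. Intuitively, two parts of $P$ which are sent into the same box, and which are not connected inside it, can be evaluated in two different copies of that box.

\begin{defin}\label{def:copies}
For $v\in\var(Q)$, let $C_h(v)$ be the set of components of $h^{-1}(B(v))$, and let $c_h(v)=|C_h(v)|$. The set of \emph{copies} is
\[
N_h=\{(v,K)\mid v\in\var(Q),\ K\in C_h(v)\}.
\]
If $(v,K)\in N_h$ and $u\preceq v$, then $K$ is a connected subset of $h^{-1}(B(u))$; we write $K^u$ for the element of $C_h(u)$ which includes it.

If $y\in\var(P)$ and $h(y)$ is a variable $v$, we set $\nu(y)=(v,K)$, where $K$ is the element of $C_h(v)$ containing $y$.
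\end{defin}

Notice that $K^v=K$, and that $(K^u)^t=K^t$ when $t\preceq u\preceq v$. The copies thus form a forest, in which the branch of $(v,K)$ consists of the $(u,K^u)$ with $u\in A(v)$. The two following facts show that $\nu$ sends each atom of $P$ into one branch of this forest, and that it reaches every copy.

\begin{fact}\label{fact:atom}
Let $\alpha$ be an atom of $P$ such that $\var(h(\alpha))=A(v)$. There exists $K\in C_h(v)$ such that, for every $y\in\var(\alpha)$ whose image $u=h(y)$ is a variable, we have $\nu(y)=(u,K^u)$.
\end{fact}

\begin{proof}
Since $h$ fixes parameters, some $y_0\in\var(\alpha)$ satisfies $h(y_0)=v$. Let $K\in C_h(v)$ contain $y_0$. If $y$ and $u$ are as in the statement, then $u\preceq v$, so $y$ and $y_0$ both belong to $h^{-1}(B(u))$. They are equal or adjacent, hence $y\in K^u$.
\end{proof}

\begin{fact}\label{fact:onto}
Every element of $N_h$ is of the form $\nu(y)$.
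\end{fact}

\begin{proof}
Let $(v,K)\in N_h$. Choose $y'\in K$ and an atom $\alpha$ of $P$ containing $y'$. The atom $h(\alpha)$ contains $h(y')\succeq v$, so it contains $v$. Hence $h(y)=v$ for some $y\in\var(\alpha)$. This $y$ belongs to $h^{-1}(B(v))$ and is equal or adjacent to $y'$. Therefore $y\in K$ and $\nu(y)=(v,K)$.
\end{proof}

\begin{example}
The number $c_h(v)$ can be smaller than the number of preimages of $v$. Let $Q=R(x,y,z)$ with $x\prec y\prec z$, and let $P=R(x_1,y_1,z_0)\wedge R(x_2,y_2,z_0)$. For the unique homomorphism, $x$ and $y$ have two preimages each. But $z_0$ connects them, so that $c_h(x)=c_h(y)=c_h(z)=1$.
\end{example}

\section{Instances}\label{sect:instances}

We work under bag-set semantics. Bag-bag semantics reduces to it by giving every atom an additional private variable (Appendix~\ref{app:bag}).

\begin{defin}
An \emph{instance} $D$ consists of a value for each parameter and a finite set of \emph{rows} $R(d_1,\dots,d_r)$, where the $d_i$ are values. Distinct parameters may have the same value. A \emph{match} of $P$ in $D$ is a map from $\var(P)$ to values which, together with the values of the parameters, sends every atom of $P$ to a row of $D$. We write $P(D)$ for the number of matches.

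A query $P_0$ is \emph{contained} in the union of $P_1,\dots,P_m$ when $P_0(D)\leq\sum_{j=1}^mP_j(D)$ for every instance $D$. Containment in a single query is the case $m=1$.
\end{defin}

\subsection{Expansions of a hierarchical query}

Our counterexamples are obtained from $Q$ by replacing the box of each variable $v$ by $k_v$ disjoint copies, inside every copy of the enclosing box. A copy of $v$ is named by the indices chosen along its branch.

\begin{defin}\label{def:expansion}
Let $k=(k_v)_{v\in\var(Q)}$ be a family of positive integers. For $t\in\prod_v[k_v]$, let $e_t$ be the map which fixes parameters and sends each $v\in\var(Q)$ to the pair $(v,t|_{A(v)})$. The \emph{expansion} $D_k$ is the instance in which every parameter is its own value and whose rows are the $e_t(\beta)$, for all $t$ and all atoms $\beta$ of $Q$.
\end{defin}

\begin{fact}\label{fact:lower}
We have $Q(D_k)\geq\prod_vk_v$.
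\end{fact}

\begin{proof}
The maps $e_t$ are pairwise distinct matches.
\end{proof}

\begin{lem}\label{lem:count}
For every query $P$, we have
\[
P(D_k)=\sum_{h\in\Hom(P,Q)}\ \prod_{v\in\var(Q)}k_v^{\,c_h(v)}.
\]
\end{lem}

\begin{proof}
Let $\pi$ fix parameters and send $(v,s)$ to $v$. It sends rows of $D_k$ to atoms of $Q$, so $\pi\circ g$ is a homomorphism for every match $g$ of $P$. Fix $h\in\Hom(P,Q)$, and call \emph{labelling} a function $\ell$ on $N_h$ such that $\ell(v,K)\in[k_v]$ for every copy $(v,K)$. There are $\prod_vk_v^{c_h(v)}$ labellings. We show that they are in bijection with the matches $g$ such that $\pi\circ g=h$.

Let $g$ be such a match and let $y\in h^{-1}(B(v))$. Then $g(y)=(h(y),s)$, where $s$ is defined at $v$; call $s(v)$ the $v$-index of $y$. If two elements of $h^{-1}(B(v))$ occur in an atom $\alpha$, and $g(\alpha)=e_t(\beta)$, then both have $v$-index $t(v)$. So the $v$-index is constant on each $K\in C_h(v)$. We denote its value by $\ell_g(v,K)$, which defines a labelling $\ell_g$.

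Conversely, let $\ell$ be a labelling. Set $g_\ell(y)=h(y)$ if $h(y)$ is a parameter, and
\[
g_\ell(y)=\bigl(w,(\ell(u,L^u))_{u\in A(w)}\bigr)\qquad\text{if }\nu(y)=(w,L).
\]
Let $\alpha$ be an atom of $P$. If $h(\alpha)$ has no variable, then $g_\ell(\alpha)=h(\alpha)$ is a row. Otherwise $\var(h(\alpha))=A(v)$ for some $v$, by Fact~\ref{fact:forest}. Take $K$ as in Fact~\ref{fact:atom}, and any $t$ such that $t(u)=\ell(u,K^u)$ for $u\in A(v)$. Then $g_\ell(\alpha)=e_t(h(\alpha))$ is a row. Hence $g_\ell$ is a match, and $\pi\circ g_\ell=h$.

If $\nu(y)=(w,L)$ and $u\preceq w$, then $L^u$ is the element of $C_h(u)$ containing $y$. It follows that $g\mapsto\ell_g$ and $\ell\mapsto g_\ell$ are inverse to each other.
\end{proof}

\subsection{Main result}\label{subsect:main}

An arbitrary instance need not look like an expansion. The following proposition, proven in Section~\ref{sect:proof}, says that it can still be compared with one, provided the numbers of copies are allowed to be real.

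\begin{prop}\label{prop:key}
Let $D$ be an instance such that $Q(D)\geq1$. There exist real numbers $\kappa_v\geq1$, for $v\in\var(Q)$, such that
\[
Q(D)\leq\prod_v\kappa_v\qquad\text{and}\qquad P(D)\geq\prod_v\kappa_v^{\,c_h(v)}
\]
for every query $P$ and every homomorphism $h:P\to Q$.
\end{prop}

Containment is the case $\theta=1$ of condition~(2) in the next statement.

\begin{thm}\label{thm:main}
Let $Q$ be a hierarchical query, let $P_1,\dots,P_m$ be arbitrary queries, and let $\theta>0$ be a real number. Let $\mathcal H$ be the disjoint union of the sets $\Hom(P_j,Q)$. The following are equivalent:
\begin{enumerate}
\item $Q(D)^\theta\leq\max_jP_j(D)$ for every instance $D$;
\item $Q(D)^\theta\leq\sum_jP_j(D)$ for every instance $D$;
\item $Q(D_k)^\theta\leq\sum_jP_j(D_k)$ for every expansion $D_k$ of $Q$;
\item $\mathcal H$ is non-empty and carries a probability distribution $\lambda$ such that
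\[
\sum_{h\in\mathcal H}\lambda_h\,c_h(v)\geq\theta\qquad\text{for every }v\in\var(Q).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3).

Assume (3). By Fact~\ref{fact:lower} and Lemma~\ref{lem:count}, the set $\mathcal H$ is non-empty. If $Q$ has no variable, this is all that (4) requires. Otherwise, suppose that (4) fails. By the minimax theorem there is a probability vector $\omega$ on $\var(Q)$ such that $\sum_v\omega_vc_h(v)<\theta$ for every $h\in\mathcal H$. These finitely many inequalities are strict, so $\omega$ can be taken rational. Clearing denominators, we get integers $a_v\geq0$ such that
\[
M:=\max_{h\in\mathcal H}\sum_va_vc_h(v)\ <\ \theta\sum_va_v .
\]
Let $z$ be a positive integer and let $k_v=z^{a_v}$. By Fact~\ref{fact:lower}, by (3) and by Lemma~\ref{lem:count},
\[
z^{\theta\sum_va_v}\leq Q(D_k)^\theta\leq\sum_jP_j(D_k)\leq|\mathcal H|\,z^M,
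\]
which is false for large $z$. So (3) implies (4).

Assume (4) and let $D$ be an instance. If $Q(D)=0$ there is nothing to prove. Otherwise take the numbers $\kappa_v$ of Proposition~\ref{prop:key}. For every $h\in\mathcal H$ we have $\max_jP_j(D)\geq\prod_v\kappa_v^{c_h(v)}$. We take the geometric mean of these inequalities with weights $\lambda_h$. Since $\kappa_v\geq1$, we obtain
\[
\max_jP_j(D)\geq\prod_v\kappa_v^{\sum_h\lambda_hc_h(v)}\geq\Bigl(\prod_v\kappa_v\Bigr)^{\theta}\geq Q(D)^\theta .
\]
So (4) implies (1).
\end{proof}

\begin{example}
By Fact~\ref{fact:onto}, we have $c_h(v)\geq1$ exactly when $v$ is in the image of $h$. For $\theta=1$, a single homomorphism therefore satisfies (4) exactly when it is onto the variables of $Q$, which is the classical sufficient condition of~\cite{CV}. In general one needs several homomorphisms. Let
\begin{align*}
Q&=R(x,y)\wedge S(x,z)\wedge R(x',y')\wedge S(x',z'),\\
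P&=R(u,y_1)\wedge R(u,y_2)\wedge S(u',z_1)\wedge S(u',z_2).
\end{align*}
A homomorphism is determined by the images of $u$ and $u'$, and none is onto. List the variables of $Q$ as $x,y,z,x',y',z'$. The homomorphisms sending $(u,u')$ to $(x,x')$ and to $(x',x)$ have vectors $(1,2,0,1,0,2)$ and $(1,0,2,1,2,0)$. Their mean is $(1,\dots,1)$, so $Q$ is contained in $P$. This containment is the Cauchy--Schwarz inequality.
\end{example}

\begin{cor}\label{cor:np}
Under bag-set semantics, and under bag-bag semantics, deciding whether a hierarchical query is contained in an arbitrary query, or in a union of queries, is $\NP$-complete. The same holds for projection-free containees and for join-on-free containees.
\end{cor}

\begin{proof}
By Fact~\ref{fact:bag} of the appendix, it is enough to prove the upper bound under bag-set semantics. The vectors $c_h$ lie in $\mathbb R^n$, where $n=|\var(Q)|$. By Carath\'eodory's theorem, if (4) holds then it holds for a distribution supported by at most $n+1$ homomorphisms. The algorithm guesses between $1$ and $n+1$ maps, checks that they belong to $\mathcal H$, and computes their vectors $c_h$ by graph search. It then solves the linear program (4), with $\theta=1$, restricted to these maps. All this takes polynomial time.

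The lower bound is known (see~\cite{KM19,KLM}); we recall a proof. Let $Q$ consist of the six atoms $E(p,p')$, where $p\neq p'$ range over three parameters. Given a graph $G$, let $P_G$ consist of the same six atoms and of one atom $E(y_i,y_j)$ for every edge $ij$ of $G$. There is a homomorphism $P_G\to Q$ if and only if $G$ is $3$-colourable. As $Q$ has no variable, this is condition (4). After the translation of Appendix~\ref{app:bag}, a homomorphism still exists if and only if $G$ is $3$-colourable, and the six common atoms force it to be onto the six new variables of the containee. So the reduction works under both semantics. The query $Q$ is projection-free, hence join-on-free, and we conclude by Remark~\ref{rem:classes}.
\end{proof}

The parameter $\theta$ gives the homomorphism domination exponent of~\cite{KR}, with no hypothesis on the dominating side.

\begin{cor}
Let $Q$ be a hierarchical query with at least one variable, and let $P$ be a query such that $\Hom(P,Q)\neq\emptyset$. There is a largest $\theta\geq0$ such that $Q(D)^\theta\leq P(D)$ whenever $Q(D)\geq1$. It is the computable rational number
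\[
\max_\lambda\ \min_{v\in\var(Q)}\ \sum_{h\in\Hom(P,Q)}\lambda_h\,c_h(v),
\]
where $\lambda$ ranges over probability distributions.
\end{cor}

\begin{proof}
The inequality holds for $\theta=0$, since a homomorphism followed by a match is a match. For $\theta>0$ apply Theorem~\ref{thm:main}. The displayed number is the value of a linear program with integer coefficients.
\end{proof}

A query $P$ is \emph{acyclic} when it has a \emph{join tree}: a tree whose nodes are the atoms of $P$, in which the atoms containing any given variable induce a subtree. Such a tree can be found in polynomial time when it exists (\cite{TY}). It allows us to dispense with guessing.

\begin{cor}\label{cor:acyclic}
Under both semantics, containment of a hierarchical query in an acyclic query is decidable in polynomial time.
\end{cor}

\begin{proof}
By Fact~\ref{fact:bag} we may use bag-set semantics. Let $J$ be a join tree of $P$. For an edge $\varepsilon=\alpha\alpha'$ of $J$, let $S_\varepsilon=\var(\alpha)\cap\var(\alpha')$. For a map $g$ from a set of variables to terms, let $\chi_v(g)$ be $1$ if the image of $g$ meets $B(v)$, and $0$ otherwise. For every homomorphism $h:P\to Q$ we have
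\begin{equation}\label{eq:local}
c_h(v)=\sum_\alpha\chi_v(h|_{\var(\alpha)})-\sum_\varepsilon\chi_v(h|_{S_\varepsilon}).
\end{equation}
Indeed, consider the union of the subtrees of $J$ associated with the variables of $h^{-1}(B(v))$. It is a forest, and the two sums count its nodes and its edges. The subtrees of two distinct variables meet exactly when these variables are adjacent, so this forest has $c_h(v)$ components.

For an atom $\alpha$ of $P$, let $M_\alpha$ be the set of maps on $\var(\alpha)$ sending $\alpha$ to an atom of $Q$. It has at most one element for each atom of $Q$. Call \emph{consistent} a family of probability distributions $p_\alpha$ on the sets $M_\alpha$ such that, for every edge $\varepsilon=\alpha\alpha'$, the restriction to $S_\varepsilon$ has the same law under $p_\alpha$ and under $p_{\alpha'}$.

The marginals of a distribution on $\Hom(P,Q)$ are consistent. Conversely, take a consistent family and choose a root of $J$. Draw a map at the root, and then draw a map $g_\alpha$ at every other node according to $p_\alpha$, conditioned on agreeing with the map of its parent on their common variables. By induction from the root, the conditioning events have positive probability and $g_\alpha$ has law $p_\alpha$. Since $J$ is a join tree, the maps $g_\alpha$ are the restrictions of one homomorphism. So every consistent family is the family of marginals of a distribution on $\Hom(P,Q)$.

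By \eqref{eq:local}, the expectation of $c_h(v)$ is a linear function of these marginals. Condition (4) for $\theta=1$ is therefore a linear program of polynomial size in the unknowns $p_\alpha(g)$.
\end{proof}

\subsection{Non-hierarchical queries}

We now indicate what an extension of Corollary~\ref{cor:np} would have to face. Bipartite graphs are taken with at least one edge, without isolated vertices, and with a specified first and second side. We write $\hom(F,G)$ for the number of side-preserving homomorphisms. Let $F$ have $e$ edges and sides of sizes $a$ and $b$, so that $e\geq a,b$. It satisfies \emph{Sidorenko's inequality} (\cite{Sid}) when
\begin{equation}\label{eq:sid}
|E|^e\leq\hom(F,G)\,|X|^{e-a}\,|Y|^{e-b}
\end{equation}
for every bipartite graph $G$ with sides $X,Y$ and edge set $E\subseteq X\times Y$.

A query is \emph{without self-joins} when no relation symbol occurs twice in it. The \emph{power} $Q^e$ is the conjunction of $e$ copies of $Q$ with pairwise disjoint sets of variables, so that $Q^e(D)=Q(D)^e$. Powers of hierarchical queries are hierarchical.

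\begin{prop}\label{prop:sidorenko}
Let $Q$ be a query without self-joins which is not hierarchical. From a bipartite graph $F$ with $e$ edges one can compute in polynomial time a query $P_F$ such that $Q^e$ is contained in $P_F$ if and only if $F$ satisfies Sidorenko's inequality.
\end{prop}

\begin{proof}
There are variables $x,y$ and atoms $\alpha,\beta,\gamma$ of $Q$ such that $\alpha$ contains $x$ but not $y$, $\beta$ contains both, and $\gamma$ contains $y$ but not $x$. For every edge $(i,j)$ of $F$, take a copy of $Q$ in which $x$ is renamed $x_i$, $y$ is renamed $y_j$, and the other variables are fresh. Let $P'$ be the conjunction of these copies. We obtain $P_F$ by adding $e-a$ copies of $\alpha$ and $e-b$ copies of $\gamma$, each with fresh variables. Thus
\[
P_F(D)=P'(D)\,\alpha(D)^{e-a}\,\gamma(D)^{e-b}.
\]

Suppose that $Q^e$ is contained in $P_F$, and let $G$ be a bipartite graph. For $(s,t)\in E$, let $g_{st}$ fix parameters and send $x$ to $s$, $y$ to $t$, and every other variable to a new value $*$. Let $D$ have as rows the images of the atoms of $Q$ under all the $g_{st}$, every parameter being its own value. As $Q$ has no self-joins, a match of $Q$ must send the variables other than $x,y$ to $*$, and the atom $\beta$ forces it to send $(x,y)$ to an edge. So the matches of $Q$ are the $g_{st}$. Hence $Q(D)=|E|$ and $P'(D)=\hom(F,G)$. Likewise $\alpha(D)=|X|$ and $\gamma(D)=|Y|$. Containment on $D$ is then \eqref{eq:sid}.

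Conversely, suppose that $F$ satisfies Sidorenko's inequality, and let $D$ be an instance with $N=Q(D)\geq1$. Let $w(s,t)$ be the number of matches of $Q$ sending $(x,y)$ to $(s,t)$. The positive values of $w$ fall into at most $1+\log N$ intervals $[W,2W)$, with $W$ a power of $2$. So for some $W$ the set $E=\{(s,t)\mid W\leq w(s,t)<2W\}$ satisfies $N\leq(2+2\log N)\,W|E|$. Let $G$ be the bipartite graph with edge set $E$, whose sides $X,Y$ are disjoint copies of the two projections of $E$. We have $P'(D)\geq\hom(F,G)\,W^e$, $\alpha(D)\geq|X|$ and $\gamma(D)\geq|Y|$. By \eqref{eq:sid},
\[
N^e\leq(2+2\log N)^e\,P_F(D).
\]
The logarithmic factor is removed by the usual tensor power trick (as in~\cite{CFS}). Let $D^r$ be the $r$-th direct power of $D$: its values are $r$-tuples, parameters are interpreted diagonally, and a row is present when its $r$ projections are. Every query $P$ satisfies $P(D^r)=P(D)^r$. Applied to $D^r$, the last inequality gives $N^{e}\leq(2+2r\log N)^{e/r}P_F(D)$. Letting $r$ tend to infinity, we get $N^e\leq P_F(D)$.
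\end{proof}

\begin{remark}
Consider a class of queries without self-joins, together with all their powers. If they are all hierarchical, containment in an arbitrary query is in $\NP$. Otherwise it is at least as hard as recognizing the graphs which satisfy Sidorenko's inequality. The second statement is only a reduction: we do not prove that this case is undecidable.
\end{remark}

\section{Proof of Proposition~\ref{prop:key}}\label{sect:proof}

We fix a hierarchical query $Q$ and an instance $D$ such that $Q(D)\geq1$. In Subsection~\ref{subsect:entropy} we define the numbers $\kappa_v$ by means of entropy. In Subsection~\ref{subsect:draw} we draw one value for every copy; this replaces the choice of a labelling in Lemma~\ref{lem:count}. In Subsection~\ref{subsect:end} we turn these values into a match of $P$.

\subsection{Entropy}\label{subsect:entropy}

We write $H$ for Shannon entropy and use the following properties (see~\cite{CT}):
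\begin{itemize}
\item a random variable taking at most $N$ values has entropy at most $\log N$, with equality when it is uniform on $N$ values;
\item $H(Z_1,\dots,Z_r)=\sum_iH(Z_i\mid Z_1,\dots,Z_{i-1})$ (the chain rule);
\item $0\leq H(Z\mid U,U')\leq H(Z\mid U)$;
\item $H(f(Z))\leq H(Z)$ for every function $f$.
\end{itemize}

\begin{defin}
Let $X=(X_v)_{v\in\var(Q)}$ be a uniformly random match of $Q$ in $D$. We set
\[
\eta_v=H\bigl(X_v\mid(X_u)_{u\prec v}\bigr)\qquad\text{and}\qquad\kappa_v=2^{\eta_v}.
\]
\end{defin}

The numbers $\kappa_v$ are at least $1$, and they do not depend on any containing query.

\begin{fact}\label{fact:upper}
We have $\log Q(D)\leq\sum_v\eta_v$.
\end{fact}

\begin{proof}
By the chain rule, $\log Q(D)=H(X)=\sum_iH(X_{v_i}\mid X_{v_1},\dots,X_{v_{i-1}})$. Every $u\prec v_i$ is among $v_1,\dots,v_{i-1}$, so the $i$-th term is at most $\eta_{v_i}$.
\end{proof}

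\subsection{Drawing the copies}\label{subsect:draw}

\begin{lem}\label{lem:draw}
Let $h:P\to Q$ be a homomorphism. There is a family of random values $Z=(Z_\xi)_{\xi\in N_h}$ such that:
\begin{enumerate}
\item[(i)] for every $(v,K)\in N_h$, the family $(Z_{(u,K^u)})_{u\in A(v)}$ has the same law as $(X_u)_{u\in A(v)}$;
\item[(ii)] $H(Z)=\sum_vc_h(v)\,\eta_v$.
\end{enumerate}
\end{lem}

\begin{proof}
Enumerate $N_h$ by listing the copies $(v_1,K)$, then the copies $(v_2,K)$, and so on. We draw the values in this order. When we reach $(v,K)$, the values $d_u=Z_{(u,K^u)}$, for $u\prec v$, have already been drawn. Given all the previous draws, we draw $Z_{(v,K)}$ according to the law of $X_v$ conditioned on the event that $X_u=d_u$ for all $u\prec v$.

We check by induction along the enumeration that this is well defined and that (i) holds. If $v$ is minimal, there is no conditioning and both claims are clear. Otherwise, by Fact~\ref{fact:forest}, there is a greatest $v'\prec v$, and $\{u\mid u\prec v\}=A(v')$. We have $(K^{v'})^u=K^u$ for $u\in A(v')$. So property (i) for the earlier copy $(v',K^{v'})$ says that $(Z_{(u,K^u)})_{u\prec v}$ has the law of $(X_u)_{u\prec v}$. The conditioning event thus has positive probability for every outcome that can occur, and the new draw gives (i) for $(v,K)$.

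The conditional law of $Z_{(v,K)}$, given all the previous draws, depends only on $(Z_{(u,K^u)})_{u\prec v}$. Its conditional entropy given these draws is therefore
\[
H\bigl(Z_{(v,K)}\mid(Z_{(u,K^u)})_{u\prec v}\bigr),
\]
which equals $\eta_v$ by (i). There are $c_h(v)$ copies with first coordinate $v$, so (ii) follows from the chain rule.
\end{proof}

\subsection{From copies to matches}\label{subsect:end}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
The inequality $Q(D)\leq\prod_v\kappa_v$ is Fact~\ref{fact:upper}.

Let $h:P\to Q$ be a homomorphism and let $Z$ be given by Lemma~\ref{lem:draw}. We define a random map $g$ on $\var(P)$. If $h(y)$ is a parameter, then $g(y)$ is the value of this parameter in $D$. If $h(y)$ is a variable, then $g(y)=Z_{\nu(y)}$.

Let $\alpha$ be an atom of $P$. By Fact~\ref{fact:forest} there are two cases.
\begin{itemize}
\item The atom $h(\alpha)$ has no variable. Then $g(\alpha)=X(h(\alpha))$, which is a row of $D$ because $X$ is a match of $Q$.
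\item We have $\var(h(\alpha))=A(v)$ for some $v$. Take $K$ as in Fact~\ref{fact:atom}. Then $g(\alpha)$ is obtained from $h(\alpha)$ by replacing each variable $u$ by $Z_{(u,K^u)}$ and each parameter by its value. By Lemma~\ref{lem:draw}(i), $g(\alpha)$ has the same law as $X(h(\alpha))$. It is therefore a row of $D$ with probability $1$.
\end{itemize}
Hence $g$ is a match of $P$ with probability $1$, and $H(g)\leq\log P(D)$. By Fact~\ref{fact:onto}, every $Z_\xi$ is the value of $g$ at some variable depending only on $\xi$, so $Z$ is a function of $g$. With Lemma~\ref{lem:draw}(ii) we conclude that
\[
\sum_vc_h(v)\,\eta_v=H(Z)\leq H(g)\leq\log P(D),
\]
that is, $\prod_v\kappa_v^{c_h(v)}\leq P(D)$.
\end{proof}

\appendix

\section*{Technical appendix}

\section{Multiplicities}\label{app:bag}

Under bag-bag semantics an instance gives, besides the values of the parameters, a multiplicity $\mu(\rho)\in\mathbb N$ to every row $\rho$, with finitely many non-zero multiplicities. The value of a query is
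\[
P(\mu)=\sum_g\prod_\alpha\mu(g(\alpha)),
\]
where $g$ ranges over the maps from $\var(P)$ to values and $\alpha$ ranges over the list of atoms of $P$, repetitions included. The following translation is standard.

\begin{defin}
The query $P^+$ is obtained from $P$ by increasing every arity by one and by putting a fresh variable in the last position of each atom of the list.
\end{defin}

\begin{fact}\label{fact:bag}
A query $P_0$ is contained in the union of $P_1,\dots,P_m$ under bag-bag semantics if and only if $P_0^+$ is contained in the union of $P_1^+,\dots,P_m^+$ under bag-set semantics. If $P$ is hierarchical (resp.\ acyclic), then so is $P^+$.
\end{fact}

\begin{proof}
For an instance $D$ with the increased arities, let $\mu_D(R(\bar d))$ be the number of values $d'$ such that $R(\bar d,d')$ is a row of $D$. Once the old variables have values, the fresh ones are chosen independently of each other. Hence $P^+(D)=P(\mu_D)$ for every $P$. Every $\mu$ is of the form $\mu_D$: take the rows $R(\bar d,i)$ with $1\leq i\leq\mu(R(\bar d))$. This proves the equivalence.

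A fresh variable occurs in a single atom, and a singleton is included in or disjoint from any set. So the translation preserves hierarchical queries. For the same reason, a join tree of $P$ is a join tree of $P^+$.
\end{proof}

\section{Free variables and constants}\label{app:free}

Suppose that the queries to be compared have the same tuple $\bar x$ of distinct free variables. The multiplicity of an answer $\bar d$ is the number of matches when $\bar x$ has the value $\bar d$. Since our instances give arbitrary values to parameters, our notion of containment is the usual one.

One often requires in addition that every constant denote itself. The instances satisfying this requirement include all expansions. By the equivalence of (2) and (3) in Theorem~\ref{thm:main}, the requirement has no effect on the containment of a hierarchical query.

Finally, Corollary~\ref{cor:np} still holds when the heads are arbitrary tuples of the same length, say $\bar t$ for $Q$ and $\bar t_j$ for $P_j$, possibly with repetitions and constants. By Fact~\ref{fact:bag} it is enough to consider bag-set semantics. Rename the free variables of the queries apart and take a new relation symbol $\mathit{Ans}$. Add $\mathit{Ans}(\bar t)$ to $Q$, whose free variables are treated as parameters, so that it remains hierarchical. Add $\mathit{Ans}(\bar t_j)$ to $P_j$, whose free variables are now treated as variables.

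The value of the new $Q$ is the multiplicity of the answer denoted by $\bar t$ if this answer belongs to $\mathit{Ans}$, and $0$ otherwise. The value of the new $P_j$ is the sum of the multiplicities of its answers belonging to $\mathit{Ans}$. So the original containment implies the new one. The converse is obtained by letting $\mathit{Ans}$ consist of the single answer denoted by $\bar t$.

\end{document}
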